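\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\def\eps{\varepsilon} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\Tr{{\rm Tr}}

\begin{document}
\title{\sc Limits of Pisot sequences that are neither Pisot nor Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf R\'esum\'e.} Une suite de Pisot dont le rapport limite est un nombre de Pisot ou de Salem sup\'erieur \`a $3/2$ est r\'ecurrente. Il s'ensuit que certains rapports limites ne sont ni des nombres de Pisot, ni des nombres de Salem.

{\bf Abstract.} A Pisot sequence whose limiting ratio is a Pisot or Salem number greater than $3/2$ satisfies a linear recurrence. It follows that some limiting ratios are neither Pisot nor Salem numbers. The limiting ratio of the sequence $14,23,38,63,104,\ldots$ is one of them.

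\medskip
{\bf Keywords} Pisot sequences. Salem numbers. Linear recurrences. Distribution modulo one.

\section{Introduction}

Let $\theta>1$ be an algebraic integer whose other conjugates lie in the closed unit disc. It is a Salem number if one of them has modulus $1$, and a Pisot number otherwise. The set of Pisot numbers is denoted by $S$ and that of Salem numbers by $T$.

Given integers $0<a_0<a_1$, the Pisot sequence $E(a_0,a_1)$ is defined by
$$a_{n+2}=\Bigl\lfloor \frac{a_{n+1}^2}{a_n}+\frac12\Bigr\rfloor,\qquad n\ge0.\eqno\hbox{(1.1)}$$
Pisot \cite{Pi} showed that $a_{n+1}/a_n$ has a limit $\theta$, which we call the limiting ratio. The set $E$ of limiting ratios greater than $1$ is countable, is dense in $(1,+\infty)$, and contains $S\cup T$; see \cite[Chapter 13]{Be}. This leads to a question which has its origin in Pisot's thesis of 1938: do we have
$$E=S\cup T\ ?\eqno\hbox{(P)}$$
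Salem \cite{Sa} proved that $S$ is closed. A positive answer would thus make the Salem numbers dense in $(1,+\infty)$, and would refute Lehmer's conjecture.

We call a sequence {\sl recurrent} if, from some index on, it satisfies a linear recurrence with constant coefficients. By a theorem of Flor \cite{Fl}, the limiting ratio $\theta>1$ of a recurrent Pisot sequence belongs to $S\cup T$. Boyd \cite{Bo1} discovered that there are non-recurrent Pisot sequences. He proved that $E(14,23)$ is one, and that the limiting ratios of such sequences are dense in $[\tau,+\infty)$, where $\tau=(1+\sqrt5)/2$; see also \cite{Bo2}. This does not by itself answer (P), since a non-recurrent sequence could still have a Salem number as its limiting ratio. A numerical value of $\theta$ is of no help, as long as no interval of $(1,+\infty)$ is known to be free of Salem numbers.

The work closest to ours is that of Dubickas \cite{Du1,Du2}. For $\theta$ in $S\cup T$ and $\lambda$ outside $\Q(\theta)$, he showed that
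$$\limsup_{n\to+\infty}\Vert\lambda\theta^n\Vert\ge\frac1{2\ell(\theta)},\eqno\hbox{(1.2)}$$
where $\Vert\cdot\Vert$ is the distance to $\Z$ and $\ell(\theta)$ is the reduced length of $\theta$. The results of Schinzel \cite{Sc} give $\ell(\theta)\le2(\theta+1)$ for these numbers. On the other hand, a Pisot sequence with limiting ratio $\theta>1$ satisfies
$$\limsup_{n\to+\infty}|a_n-\lambda\theta^n|\le\frac1{2(\theta-1)^2}\eqno\hbox{(1.3)}$$
for some $\lambda>0$. Comparing (1.2) and (1.3) gives another route to Theorem 1.1 below when $\theta>2+\sqrt5$, and hence to the answer to (P). We have not seen this consequence in print. For $\theta\le2$, and in particular for $E(14,23)$, the bound (1.3) is at least $1/2$ and says nothing about $\Vert\lambda\theta^n\Vert$.

Our first result is the converse of Flor's theorem, in a range which includes the whole interval $[\tau,+\infty)$.

\begin{Theorem}
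A Pisot sequence whose limiting ratio $\theta$ is a Pisot or Salem number greater than $3/2$ is recurrent. Furthermore, if $P(X)$ is the minimal polynomial of $\theta$, then there is an integer $p\ge1$ such that the sequence satisfies, from some index on, the recurrence with characteristic polynomial $(X^p-1)P(X)$.
\end{Theorem}

The hypothesis does not involve the degree of $\theta$. This is essential for the application to (P), where that degree is unknown. The answer to (P) is negative.

\begin{Theorem}
The limiting ratio $1.65\ldots$ of $E(14,23)$ is neither a Pisot number nor a Salem number. Moreover, the closure of $E\setminus(S\cup T)$ contains $[\tau,+\infty)$ and a neighbourhood of $8/5$.
\end{Theorem}

The first assertion uses Boyd's theorem that $E(14,23)$ is not recurrent. The second is proved directly, by adapting his idea of running a recurrence backwards. By Flor's theorem, it also provides non-recurrent Pisot sequences with limiting ratios near $8/5<\tau$, outside the range of the density theorem quoted above.

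Two questions are left open. We do not know whether Theorem 1.1 holds for $1<\theta<3/2$. Nor do we prove that $E$ contains a transcendental number: the numbers given by Theorem 1.2 are presumably transcendental, but we only exclude them from $S\cup T$.

\section{Proof of Theorem 1.1}

We begin with some classical estimates. Let $(a_n)_{n\ge0}$ be a Pisot sequence with limiting ratio $\theta$, and put
$$\rho_n=\frac{a_{n+1}}{a_n},\qquad x_n=a_{n+1}-\theta a_n,\qquad y_n=x_{n+1}-\theta x_n.$$
Then
$$y_n=a_{n+2}-2\theta a_{n+1}+\theta^2a_n=\Bigl(a_{n+2}-\frac{a_{n+1}^2}{a_n}\Bigr)+\frac{x_n^2}{a_n}\cdot\eqno\hbox{(2.1)}$$
By (1.1), we have $|\rho_{n+1}-\rho_n|\le1/(2a_{n+1})$. Suppose that
$$\rho_k\ge\frac32+\frac3{2a_{k+1}}\eqno\hbox{(2.2)}$$
for some $k$. Summing a geometric series, we find by induction that $\rho_n\ge3/2$ for all $n\ge k$, and then that
$$|\theta-\rho_n|\le\frac3{2a_{n+1}},\qquad |x_n|\le1,\qquad |y_n|\le\frac12+\frac1{a_n},\qquad n\ge k.\eqno\hbox{(2.3)}$$
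If $\theta>3/2$, then (2.2) holds for large $k$. Since $\theta|x_n|\le|x_{n+1}|+|y_n|$, we obtain
$$\limsup_{n\to+\infty}|y_n|\le\frac12,\qquad\limsup_{n\to+\infty}|x_n|\le\frac1{2(\theta-1)}\cdot\eqno\hbox{(2.4)}$$

For the rest of this section, $\theta>3/2$ is an element of $S\cup T$ of degree $d$. If $d=1$, then $\theta\ge2$ and $x_n$ is an integer. By (2.4), it vanishes for large $n$, and the theorem holds. We therefore assume that $d\ge2$.

We compare two shifts of the sequence and subtract from their difference a sequence of traces which agrees with it initially. Either nothing is left, or what is left satisfies inequalities in which the conjugates of $\theta$ no longer appear.

\begin{Lemma}
If the conclusion of Theorem 1.1 fails, then there are integers $b_{-1}=b_0=0$, $b_1=1$, $b_2,\ldots,b_6$ such that, for $0\le n\le5$,
$$|b_{n+1}-\theta b_n|\le\frac1{\theta-1},\qquad|b_{n+1}-2\theta b_n+\theta^2b_{n-1}|\le1.\eqno\hbox{\rm(2.5)}$$
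\end{Lemma}

\begin{proof}
Let $\sigma_1={\rm id},\sigma_2,\ldots,\sigma_d$ be the complex embeddings of $\Q(\theta)$, and write $\theta_j=\sigma_j(\theta)$. The trace form is non-degenerate, so for each $n\ge0$ there is a unique $\xi_n$ in $\Q(\theta)$ with
$$a_{n+i}=\Tr(\xi_n\theta^i),\qquad0\le i\le d-1.$$
The contribution of $\sigma_1$ cancels in $x_{n+i}$, which leaves
$$x_{n+i}=\sum_{j=2}^d(\theta_j-\theta)\,\theta_j^i\,\sigma_j(\xi_n),\qquad0\le i\le d-2.$$
The Vandermonde matrix of $\theta_2,\ldots,\theta_d$ is invertible and $(x_n)$ is bounded. Hence the vector $(\sigma_2(\xi_n),\ldots,\sigma_d(\xi_n))$ is bounded independently of $n$.

Let $0<\eps<1$. By the box principle, there are arbitrarily large integers $u<v$ such that $\gamma=\xi_v-\xi_u$ satisfies
$$\sum_{j=2}^d|\theta_j-\theta|\,|\sigma_j(\gamma)|\le\eps.$$
In view of (2.4), we can also require that
$$|x_n|\le\frac1{2(\theta-1)}+\eps,\qquad|y_n|\le\frac12+\eps,\qquad n\ge u.\eqno\hbox{(2.6)}$$
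Put $t_n=\Tr(\gamma\theta^n)$. For $0\le n\le d-1$, this is the integer $a_{v+n}-a_{u+n}$. As $P(X)$ is monic with integer coefficients, $t_n$ is an integer for every $n\ge0$. Since $|\theta_j|\le1$ for $j\ge2$, we have
$$|t_{n+1}-\theta t_n|=\Bigl|\sum_{j=2}^d(\theta_j-\theta)\,\theta_j^n\,\sigma_j(\gamma)\Bigr|\le\eps,\qquad n\ge0.\eqno\hbox{(2.7)}$$

The integers
$$s_n=a_{v+n}-a_{u+n}-t_n,\qquad n\ge0,$$
vanish for $n\le d-1$. If they were all zero, then $(a_n)_{n\ge u}$ would satisfy the recurrence with characteristic polynomial $(X^{v-u}-1)P(X)$, contrary to our assumption. So there is a least integer $h$ with $s_{h+1}\ne0$, and $h\ge d-1\ge1$. Put $b_n=s_{h+n}$ for $-1\le n\le6$. Then $b_{-1}=b_0=0$ and $b_1\ne0$. By (2.6) and (2.7), for $0\le n\le5$,
$$|b_{n+1}-\theta b_n|\le\frac1{\theta-1}+3\eps,\qquad|b_{n+1}-2\theta b_n+\theta^2b_{n-1}|\le1+(3+\theta)\eps.$$

These inequalities confine $(b_1,\ldots,b_6)$ to a finite set which does not depend on $\eps$. One tuple therefore occurs for arbitrarily small $\eps$, and it satisfies (2.5). The second inequality in (2.5) with $n=0$ gives $b_1=\pm1$, and we change all the signs if $b_1=-1$.
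\end{proof}

It remains to show that the integers of Lemma 2.1 cannot exist. Observe that $\theta\ne2$, because $d\ge2$.

\subsection{The case $\theta>2$.}

The first inequality in (2.5) with $n=0$ reads $1\le1/(\theta-1)$, which is false.

\subsection{The case $3/2<\theta<2$.}

From (2.5) we keep only the bounds
$$2\theta b_n-\theta^2b_{n-1}-1\le b_{n+1}\le\theta b_n+\frac1{\theta-1},$$
and we apply them for $n=1,\ldots,5$ in turn. Each lower bound below is increasing in $\theta$ on the range under consideration, so it exceeds its value at $3/2$. Each upper bound is strictly convex, so it can be estimated at the ends of that range.

For $n=1$, we get
$$2<2\theta-1\le b_2\le\theta+\frac1{\theta-1}<\frac72,$$
thus $b_2=3$. For $n=2$, we get
$$\frac{23}4<6\theta-\theta^2-1\le b_3\le3\theta+\frac1{\theta-1}<7,$$
thus $b_3=6$. The inequality $6\theta-\theta^2-1\le6$ now restricts the range to
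$$\frac32<\theta\le3-\sqrt2<1.59.$$
For $n=3$, we get
$$\frac{41}4<12\theta-3\theta^2-1\le b_4\le6\theta+\frac1{\theta-1}<12,$$
thus $b_4=11$. For $n=4$, we get
$$\frac{37}2<22\theta-6\theta^2-1\le b_5\le11\theta+\frac1{\theta-1}<20,$$
thus $b_5=19$. Finally, $n=5$ gives
$$\frac{125}4<38\theta-11\theta^2-1\le b_6\le19\theta+\frac1{\theta-1}<30.21+\frac1{0.59}<32.$$
No integer $b_6$ lies in this interval. This proves Theorem 1.1.

\section{Proof of Theorem 1.2}

The sequence $E(14,23)$ begins with
$$14,\ 23,\ 38,\ 63,\ 104,\ 172,\ 284,\ 469,\ 775,\ 1281.$$
It satisfies (2.2) with $k=0$. By (2.3), its limiting ratio $\theta$ is within $3/2562$ of $1281/775$, so $1.651<\theta<1.655$. The sequence is not recurrent \cite{Bo1}, hence $\theta$ is not in $S\cup T$, by Theorem 1.1.

We turn to the second assertion. For a real number $\alpha>3/2$, consider the system
$$|m|\le\alpha,\qquad|\alpha^2c_k-2\alpha c_{k-1}+c_{k-2}-m\alpha^k|\le1,\quad0\le k\le5.\eqno\hbox{(3.1)}$$
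Here $c_{-2}=c_{-1}=0$, and the unknowns are a real number $m$ and integers $c_0,\ldots,c_5$ with $c_0\ne0$. Let $U$ be the set of $\alpha>3/2$ for which there is no solution.

\begin{Lemma}
If $\alpha$ is in $U$, then {\rm(3.1)} still has no solution after a sufficiently small change of $\alpha$ and of the right-hand sides. In particular, $U$ is open. It contains $(\tau,+\infty)$ and $8/5$.
\end{Lemma}

\begin{proof}
The solutions of the perturbed systems are uniformly bounded. If they existed for arbitrarily small perturbations, a limit point would solve (3.1). This gives the first claim.

In a solution of (3.1), we may assume that $c_0>0$. Then
$$\alpha^2c_0-1\le m\le\alpha,$$
which is impossible for $\alpha>\tau$. For $\alpha=8/5$, it forces $c_0=1$ and $1.56\le m\le1.6$. For $1\le k\le5$, we then have
$$1.56\,\alpha^k-1\le\alpha^2c_k-2\alpha c_{k-1}+c_{k-2}\le1.6\,\alpha^k+1.$$
This determines the $c_k$ one after the other, as follows.
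$$\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
c_k\ge&1.83&3.27&6.32&10.79&17.01\\
c_k\le&2.65&4.10&7.17&11.68&17.96\\ \hline
c_k&2&4&7&11&\hbox{none}
\end{array}$$
Thus $8/5$ is in $U$.
\end{proof}

By Lemma 3.1, it is enough to prove that every transcendental number $\alpha$ in $U$ is a limit of elements of $E\setminus(S\cup T)$. Fix such an $\alpha$, put $\eta=\alpha^{-7}/4$, and define
$$w_{-1}=\frac{\alpha^2}2,\qquad w_0=\cdots=w_4=0,\qquad w_5=\frac12-\eta,\qquad w_6=-\frac12+\eta.$$
Choose real numbers $e_{-1},\ldots,e_8$ with
$$e_{n+2}-2\alpha e_{n+1}+\alpha^2e_n=w_n,\qquad-1\le n\le6.$$
The numbers $\alpha^{-1},1,\ldots,\alpha^8$ are linearly independent over $\Q$. By Kronecker's theorem, there is a sequence of real numbers $\lambda$ tending to $+\infty$, and for each of them integers $a_{-1},\ldots,a_8$, such that
$$a_n=\lambda\alpha^n+e_n+o(1),\qquad-1\le n\le8.$$
From now on, the symbols $o$ and $O$ refer to this sequence, and $\lambda$ is taken large.

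The identity (2.1), with $\alpha$ in place of $\theta$, shows that
$$a_{n+2}-\frac{a_{n+1}^2}{a_n}=w_n+o(1),\qquad-1\le n\le6.$$
Since $|w_n|<1/2$ for $0\le n\le6$, the integers $a_0,\ldots,a_8$ are the first terms of the Pisot sequence $E(a_0,a_1)=(a_n)_{n\ge0}$. Let $\theta$ be its limiting ratio, and define $x_n$ and $y_n$ as in Section 2, now for $n\ge-1$. Condition (2.2) holds with $k=0$. Hence $\theta=\alpha+O(1/\lambda)$ by (2.3), and so $x_{-1}=O(1)$. From (2.1) and (2.3), we get
$$y_n=w_n+o(1)\quad(-1\le n\le6),\qquad\sup_{n\ge0}|y_n|\le\frac12+o(1).\eqno\hbox{(3.2)}$$

The set $S$ is closed \cite{Sa} and does not contain $\alpha$, so $\theta$ is not in $S$. Suppose that $\theta$ is a Salem number. By Theorem 1.1, the sequence $(a_n)$ eventually satisfies the recurrence with characteristic polynomial $(X^p-1)P(X)$. This polynomial is monic, with constant term $-1$. Therefore the recurrence has a solution $(a_n^*)_{n\in\Z}$ in integers, with $a_n^*=a_n$ for all large $n$.

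The roots of $(X^p-1)P(X)$ are simple, and all of them except $\theta$ and $\theta^{-1}$ have modulus $1$. We can thus write
$$y_n^*:=a_{n+2}^*-2\theta a_{n+1}^*+\theta^2a_n^*=\mu\theta^{-n}+\delta_n,\qquad n\in\Z,$$
where $\mu$ is real and $\delta_n$ is a finite linear combination of powers $\zeta^n$ with $|\zeta|=1$. By Dirichlet's theorem, there is a sequence of integers $q$ tending to $+\infty$ along which all the $\zeta^q$ tend to $1$. Along it, $y_{n+q}$ tends to $\delta_n$, for each fixed $n$ in $\Z$. It then follows from (2.4) that
$$|y_n^*-\mu\theta^{-n}|\le\frac12,\qquad n\in\Z.\eqno\hbox{(3.3)}$$

We claim that $a_n^*=a_n$ for $n\ge5$. Otherwise, let $N\ge5$ be the largest index with $a_N^*\ne a_N$, and put
$$m=\mu\theta^{-N},\qquad c_k=a_{N-k}^*-a_{N-k},\quad k\le5.$$
Then $c_0\ne0$, and $c_k=0$ for $k<0$. By (3.2) and (3.3), for $-1\le k\le5$,
$$|\theta^2c_k-2\theta c_{k-1}+c_{k-2}-m\theta^k|=|y_{N-k}^*-\mu\theta^{k-N}-y_{N-k}|\le1+o(1).$$
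For $k=-1$, this says that $|m|\le\theta+o(1)$. We have obtained a solution of an arbitrarily small perturbation of (3.1), which contradicts Lemma 3.1. The claim is proved.

In particular, $y_5^*=y_5$ and $y_6^*=y_6$. By (3.2) and (3.3), this gives
$$\mu\theta^{-5}\ge-\eta+o(1),\qquad\mu\theta^{-6}\le\eta+o(1),$$
so that $|\mu|\theta\le\eta\alpha^7+o(1)=1/4+o(1)$. Using (3.3) again, we find that
$$|y_n^*|\le\frac34+o(1),\qquad-1\le n\le4.\eqno\hbox{(3.4)}$$

Whenever $a_{n+1}^*=a_{n+1}$ and $a_{n+2}^*=a_{n+2}$, we have
$$y_n^*=y_n+\theta^2(a_n^*-a_n).\eqno\hbox{(3.5)}$$
Since $y_n=o(1)$ for $0\le n\le4$ and $\theta^2>2$, relations (3.4) and (3.5) give $a_n^*=a_n$ for $n=4,3,2,1,0$ in turn. Hence (3.5) also holds for $n=-1$. But $y_{-1}=\theta^2/2+o(1)$ and $a_{-1}^*-a_{-1}$ is an integer, so
$$|y_{-1}^*|\ge\frac{\alpha^2}2+o(1)>1,$$
in contradiction with (3.4).

Thus $\theta$ belongs to $E\setminus(S\cup T)$ for all large $\lambda$ in our sequence. As $\theta$ tends to $\alpha$, Theorem 1.2 follows.

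\end{document}
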